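\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\vp}{\varphi}
\newcommand{\bp}{\bar\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\nabla_0}
\newcommand{\Dp}{\Delta_{\GG}^{\varphi}}
\newcommand{\cA}{\mathcal A}
\newcommand{\di}{\,\mathrm d}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diver}{\mathrm{div}}

\title{\textbf{The exact range of exponents for coercive\\ quasilinear inequalities with gradient terms\\ on Carnot groups}}
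\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a Carnot group we consider the inequality
$$
\Dp u\ge b(x)f(u)l(|\gr u|),
$$
where $b$ and $f$ are bounded below by powers, and $\vp$ and $l$ are controlled by independent powers at zero and at infinity. When $f$ does not decay, we give a necessary and sufficient condition on the six exponents for all non-constant solutions to be bounded above with $f(\sup u)\le0$. It decides every borderline case, on every group of homogeneous dimension at least two. For operators such as the $p$-Laplacian and the mean curvature operator we extend the classification to decaying $f$. This extension is complete in Euclidean space, and lacks one borderline counterexample on the other groups.
\end{abstract}

\section{Introduction}

This paper concerns entire solutions of
\begin{equation}\label{main}
\Dp u\ge b(x)f(u)l(|\gr u|)
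\end{equation}
on a Carnot group $\GG$, and the problem of deciding when the inequality alone bounds $u$ from above. Albanese, Mari and Rigoli \cite{AMR} gave a sufficient condition for power-like data. They also asked how fast $l$ may decay at zero and at infinity, in terms of $\vp$, $b$ and $f$. We answer in the scale of powers, with a necessary and sufficient condition.

We use the conventions of \cite{AMR,BLU}. Thus $\GG=(\R^n,\circ)$ is a homogeneous Carnot group with dilations $\delta_R$ and homogeneous dimension $Q$. Its first layer has a left-invariant orthonormal frame $X_1,\dots,X_{n_1}$, with $X_j=\partial_j$ at the origin, which defines the horizontal gradient $\gr$, the divergence $\diver_0$ and the symmetrized Hessian $\gr^2$. We leave aside the real line, so that $Q\ge n_1\ge2$ throughout. We fix a homogeneous norm $r$, smooth away from the origin and with $|\gr r|\le1$. The ball $B_R=\{r<R\}$ has Lebesgue measure $CR^Q$.

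\begin{notation}
We write $u^*=\sup_\GG u$, $u_*=\inf_\GG u$, $\R^+=(0,\infty)$, $\R^+_0=[0,\infty)$, and $|x|$ for the Euclidean norm. The positive constants $c,C$ may change from line to line, and $A\asymp B$ means $cA\le B\le CA$.
\end{notation}

Our standing assumptions are
\begin{equation}\label{basic}
\begin{array}{l}
\vp,l\in C^0(\R_0^+),\qquad \vp(0)=0,\qquad \vp,l>0\ \text{ on }\R^+,\\[0.1cm]
f\in C^0(\R),\qquad 0<b\in C^0(\GG).
\end{array}
\end{equation}
Set $\cA(Y)=\vp(|Y|)Y/|Y|$, $\cA(0)=0$ and $\Dp u=\diver_0\cA(\gr u)$.

\begin{definition}
A \emph{solution} of \eqref{main} is a function $u\in\lip_\loc(\GG)$ such that
$$
-\int\langle\cA(\gr u),\gr\psi\rangle\ge\int b\,f(u)\,l(|\gr u|)\,\psi\qquad\text{for all }0\le\psi\in\lip_c(\GG).
$$
We say that \emph{property} (L) holds if every non-constant solution satisfies $u^*<\infty$ and $f(u^*)\le0$.
\end{definition}

When $f>0$ on $\R^+$, property (L) implies that non-negative solutions are constant. The \emph{a priori} estimate of \cite{AMR} reads as follows.

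\begin{theorem}[\cite{AMR}, Theorem 1.3]\label{teo_AMR}
Let $p>1$. Suppose that $\vp(t)\le Ct^{p-1}$ and $l(t)\ge c\,\vp(t)t^{\chi-p+1}$ on $\R^+$, that $b\ge c(1+r)^{-\mu}$, and that $f(t)\ge ct^\omega$ for large $t$. Then \emph{(L)} holds provided that
$$
0\le\chi\le p-1,\qquad\mu<p-\chi,\qquad\omega>p-1-\chi.
$$
\end{theorem}

Several other ranges are known. Bianchini, Mari, Pucci and Rigoli \cite{BMPR} proved Riemannian versions of Theorem \ref{teo_AMR} under volume growth conditions. They reach the endpoint $\mu=p-\chi$, and they allow different power bounds for $\vp$ at zero and at infinity. In Euclidean space, ranges of $\mu$ depending on the dimension appear in the work of Naito and Usami \cite{NU} and of Farina and Serrin \cite{FS1,FS2}. D'Ambrosio and Mitidieri \cite[Theorem 11.4]{DM} treat $l\ge t^\chi$ and $\omega=0$ on Carnot groups when $p-1<\chi\le(p-1)(Q-\mu)/(Q-1)$. The counterexamples in \cite{AMR} concern the Euclidean mean curvature operator with $\omega\le1-\chi$.

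We let the behaviours at zero and at infinity be independent. Fix
\begin{equation}\label{param}
p>1,\qquad q\ge1,\qquad\alpha\le p-1,\qquad\beta,\mu,\omega\in\R,
\end{equation}
and define
$$
\bp(t)=\begin{cases}t^{p-1}&t\le1,\\ t^{q-1}&t\ge1,\end{cases}\qquad\qquad
g(t)=\begin{cases}t^{-\alpha}&t\le1,\\ t^{-\beta}&t\ge1.\end{cases}
$$
The restriction on $\alpha$ only says that $\bp g$ extends continuously to $t=0$. We assume
\begin{equation}\label{hyp}
\begin{array}{ll}
\vp\le C\bp\ \text{ on }\R^+,&\qquad l\ge c\,\vp g\ \text{ on }\R^+,\\[0.1cm]
b\ge c(1+r)^{-\mu}\ \text{ on }\GG,&\qquad f(t)\ge ct^\omega\ \text{ for large }t.
\end{array}
\end{equation}
Theorem \ref{teo_AMR} corresponds to $q=p$ and $\alpha=\beta=p-1-\chi$. Put
$$
\mu_0=\begin{cases}
1+\alpha\dfrac{Q-1}{p-1}+\omega\dfrac{p-Q}{p-1}&\text{if }p\ge Q,\\[0.35cm]
1+\min\Big\{\alpha,\ \alpha\dfrac{Q-1}{p-1}\Big\}&\text{if }p<Q.
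\end{cases}
$$
The following three conditions govern large, moderate and small gradients, respectively.
\begin{itemize}
\item[(C1)] Either $\omega>\beta$, or $\omega=\beta\le0$ and $q=1$, or $\omega=\beta\le-1$.
\item[(C2)] $\mu<1+\omega$.
\item[(C3)] $\mu\le\mu_0$, with strict inequality if $p<Q$ and $\alpha=0$, or if $p=Q$ and $\omega<-1$.
\end{itemize}

\begin{definition}\label{def_reg}
We call $\vp$ \emph{regular} if $\vp\in C^1(\R^+)$, $\vp\asymp\bp$, and the quotient $t\vp'(t)/\vp(t)$ has the following properties. It is positive and bounded on $\R^+$, and bounded away from zero on $(0,1]$. As $t\to\infty$, it stays away from zero if $q>1$, and it is $O(t^{-\eps_0})$ for some $\eps_0>0$ if $q=1$.
\end{definition}

The $p$-Laplacian ($q=p$) and the mean curvature operator ($p=2$, $q=1$) are regular. So is $\vp(t)=t^{p-1}(1+t)^{q-p}$, for all $p$ and $q$. Our main result is the following.

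\begin{theorem}\label{teo_main}
Let $\GG$ be a Carnot group with $Q\ge2$, and assume \eqref{param} with $\omega\ge0$. Then \emph{(L)} holds for all $\vp,b,f,l$ satisfying \eqref{basic} and \eqref{hyp} if and only if \emph{(C1)}, \emph{(C2)} and \emph{(C3)} hold.

If one of the three conditions fails, then \emph{(L)} fails for every regular $\vp$, with $l=\bp g$, with $b=c(1+r)^{-\mu}$ for some $c>0$, and with some $f\ge0$ equal to $t^\omega$ for large $t$.
\end{theorem}

The sufficiency part needs no monotonicity of $\vp$, $f$ or $l$. For $\omega<0$ it becomes false in this generality (Remark \ref{rem_stairs}), but it survives for regular operators.

\begin{theorem}\label{teo_neg}
Let $\GG$ be a Carnot group with $Q\ge2$, assume \eqref{param} with $\omega<0$, and let $\vp$ be regular.
\begin{itemize}
\item[(i)] If \emph{(C1)}, \emph{(C2)} and \emph{(C3)} hold, then \emph{(L)} holds for all $b,f,l$ satisfying \eqref{basic} and \eqref{hyp}.
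\item[(ii)] Otherwise \emph{(L)} fails for data $b,f,l$ as in Theorem \ref{teo_main}. In the single case $p=Q$, $\omega<-1$, $\mu=\mu_0$, we assume here that $\GG=\R^Q$.
\end{itemize}
\end{theorem}

\begin{remark}
Two points are left undecided, both with $\omega<0$. One is the last case of (ii) on non-abelian groups. The other is the exact range for operators that are not regular.
\end{remark}

\begin{remark}
Suppose that the sufficiency part of either theorem applies, and that $tf(t)\ge c|t|^{\omega+1}$ for large $|t|$. If a non-constant $u$ solves \eqref{main} with equality, we may also apply the theorem to $-u$. Hence $u$ is bounded and $f(u^*)\le0\le f(u_*)$.
\end{remark}

We state two special cases. The first is the exact form of Theorem \ref{teo_AMR}. In it, (C2) follows from the other two conditions.

\begin{corollary}
Let $Q\ge2$, $\chi\ge0$ and $\omega\ge0$. Property \emph{(L)} holds for all data as in Theorem \ref{teo_AMR} if and only if $\omega>p-1-\chi$ and
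$$
\begin{array}{ll}
\mu\le p-\chi+(\omega+\chi-p+1)\dfrac{p-Q}{p-1}&\quad\text{when }p\ge Q,\\[0.3cm]
\mu\le p-\chi&\quad\text{when }p<Q,\ \chi<p-1,\\[0.15cm]
\mu<1&\quad\text{when }p<Q,\ \chi=p-1,\\[0.15cm]
\mu\le Q-\chi\dfrac{Q-1}{p-1}&\quad\text{when }p<Q,\ \chi>p-1.
\end{array}
$$
\end{corollary}

\begin{corollary}\label{cor_mc}
Let $Q\ge3$, $\vp(t)=t/\sqrt{1+t^2}$ and $\mu,\omega\in\R$. Suppose that $l\asymp t^{\chi_0}$ on $(0,1]$ and $l\asymp t^{\chi_\infty}$ on $[1,\infty)$, with $\chi_0\ge0$ and $\chi_\infty\in\R$. Then \emph{(L)} holds for all $b,f$ as in \eqref{hyp} if and only if the following three conditions hold:
\begin{itemize}
\item[-] $\omega+\chi_\infty\ge0$, with strict inequality if $\omega>0$;
\item[-] $\mu<1+\omega$;
\item[-] $\mu\le\min\{2-\chi_0,\ Q-(Q-1)\chi_0\}$, with strict inequality if $\chi_0=1$.
\end{itemize}
\end{corollary}

Thus the decay of $l$ at infinity is limited by $f$, and its decay at zero by $b$. Different powers at zero and at infinity also occur in \cite[Theorem 6]{FS2}, for equations on $\R^Q$. In our notation, that result requires $q=p$ and
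$$
\min\{\alpha,\beta\}\ge0,\qquad\mu<1+\min\{\alpha,\beta\},\qquad\omega>\max\{\alpha,\beta\}.
$$
The case $p=2$, $q=1$, $\alpha=\beta=\omega=0$, $\mu<1$ of Theorem \ref{teo_main} shows that the counterexamples asked for in the Question of \cite[Section 3]{AMR} do not exist. This particular case is close to theorems of Tkachev type; see \cite{survey,BMPR} for these and their Riemannian versions. Beyond the ranges recalled above, our contribution is the treatment of arbitrary $\alpha$ and $\beta$ with all the critical cases, the range $\omega<0$, and the necessity of the conditions on each group and for each regular operator.

The proof of Theorem \ref{teo_main} uses test functions, in the tradition of \cite{FS2,DM,AMR}, together with a recursion for the flux across dyadic spheres. Theorem \ref{teo_neg} is reduced to it by a growth estimate. The counterexamples cannot rely on radial computations in a general group, and are based on two constructions given in the Appendix. We often use the \emph{pasting lemma} (\cite{Le}, \cite[Lemma 4.1]{AMR}): if $\vp$ is non-decreasing, and $\mathcal B$ is locally bounded and continuous in its last two arguments, then the maximum of two solutions of $\Dp u\ge\mathcal B(x,u,\gr u)$ is a solution.

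\section{Proof of Theorem \ref{teo_main}}

The thresholds are values of one piecewise affine function. Set
$$
\sigma_0=\frac{p-Q}{p-1}<1,\qquad M(\sigma)=1+\omega\sigma_++\alpha(1-\sigma)_+-\beta(\sigma-1)_+.
$$
Then $M(1)=1+\omega$ and $M(0)=1+\alpha$. Moreover $\mu_0=M(\sigma_0)$ if $p\ge Q$, and $\mu_0=\min\{M(\sigma_0),M(0)\}$ if $p<Q$.

We study solutions $v\in\lip_\loc(\GG)$ of
\begin{equation}\label{red}
v\ge1,\qquad\Dp v\ge h\,\vp(t),\qquad h=K(1+r)^{-\mu}v^\omega g(t),\qquad t=|\gr v|.
\end{equation}
Here $K>0$, $\vp\le C\bp$, and $h\vp(t)$ is taken to be zero where $t=0$. If $v$ is not constant, the measure $\mathrm d\nu=\vp(t)\di x$ is not zero. For $R\ge2$ put
$$
\psi=\min\{1,(2-r/R)_+\},\qquad A_R=B_{2R}\setminus B_R.
$$
Let $N\ge1$ and let $\lambda\in C^1([1,\infty))$ be positive and non-decreasing. The test function $\psi^N\lambda(v)$ gives
\begin{equation}\label{test}
\int\psi^N\big(\lambda(v)h+\lambda'(v)t\big)\di\nu\le\frac NR\int_{A_R}\psi^{N-1}\lambda(v)\di\nu.
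\end{equation}
We begin with a pointwise inequality.

\begin{lemma}\label{lem_point}
Let $\omega\ge0$. Assume \emph{(C1)}, \emph{(C2)} and $\mu\le M(\sigma_0)$. If $p<Q$, assume also $\mu<M(0)$. There exist $\eps,\eta\in(0,1/2]$ with the following property. Set
$$
G=R^{(\sigma_0)_+},\qquad\lambda(s)=1+\frac{s^\eps}{G^\eps+s^\eps},\qquad y=R^{Q-1}\bp(t).
$$
For each $y_0>0$ there is $c>0$ such that, whenever $R\ge2$, $s\ge1$ and $y\ge y_0$,
\begin{equation}\label{point}
R^{1-\mu}s^\omega g(t)\big(1+R\lambda'(s)t\big)^{2\omega}\ge c\,y^\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=R^{1-\sigma_0}t$. If $t\le1$ then $y=w^{p-1}$. If $t\ge1$ then $w\ge1$ and $y\le w^{p+q-2}$. Hence $y\ge y_0$ implies $w\ge w_0>0$ and $y\le Cw^{p+q-2}$. Consider
$$
\Theta=R^{1-\mu}(G+Rt)^\omega g(t).
$$
When $w\ge1$ we can write $t=R^{\sigma-1}$ with $\sigma\ge\sigma_0$, and then $\Theta\ge R^{M(\sigma)-\mu}$. The function $M-\mu$ is non-negative at $\sigma_0$, positive at its break points in $(\sigma_0,\infty)$, and has final slope $\omega-\beta$.

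Suppose that $\omega>\beta$. Then $M(\sigma)-\mu\ge\eta_1(\sigma-\sigma_0)$ on $[\sigma_0,\infty)$ for some $\eta_1>0$. Therefore
\begin{equation}\label{theta}
\Theta\ge c\,w^{\eta_1}
\end{equation}
for $w\ge1$. Changing $t$ by a bounded factor extends this to $w\ge w_0$. Put $S=R\lambda'(s)t$, $z=Rt/G\le w$ and $a=s/G$. Computing $\lambda'$, we find
$$
S\max\{a^{1-\eps},a^{1+\eps}\}\ge\eps z/4.
$$
If $\sigma_0\le0$ then $a\ge1$, while if $\sigma_0>0$ then $z=w\ge w_0$. In both cases $(1+S)\max\{a^{1-\eps},a^{1+\eps}\}\ge c(1+z)$, whence
$$
a(1+S)^2\ge c(1+z)^{1-\eps}\ge c(1+z)w^{-\eps}.
$$
So the left-hand side of \eqref{point} is at least $c\,\Theta w^{-\eps\omega}$. By \eqref{theta}, it suffices to take $\eps\omega\le\eta_1/2$ and $\eta$ small.

The only other case allowed by (C1) is $\omega=\beta=0$, $q=1$. Then the left-hand side of \eqref{point} is $\Theta$, and \eqref{theta} still holds for $t\le1$. For $t\ge1$, neither $\Theta$ nor $y$ depends on $t$. Hence \eqref{point} holds for small $\eta$.
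\end{proof}

The next proposition allows slightly smaller weights than Theorem \ref{teo_main}.

\begin{proposition}\label{prop_flux}
Under the assumptions of Lemma \ref{lem_point}, every solution of \eqref{red} is constant. This remains true if $h$ is multiplied by $\vartheta(r)$, where $\vartheta$ is positive, non-increasing and $\int^\infty\vartheta(s)\di s/s=\infty$.
\end{proposition}

\begin{proof}
Suppose that $v$ is not constant. Then $\Phi(R)=\int_{B_R}h\di\nu$ is finite by \eqref{test}, and $\Phi(R)\ge\Phi_0>0$ for $R\ge R_0$. Take $\lambda,\eta,y$ from Lemma \ref{lem_point}, and let $N=1+(1+2\omega)/\eta$. On $A_R$ set
$$
P=Rh,\qquad S=R\lambda'(v)t,\qquad\mathrm d\nu_R=R^{-1}\psi^{N-1}\di\nu,\qquad F=\nu_R(A_R).
$$
Since $1\le\lambda\le2$, \eqref{test} gives
$$
\Phi(R)+\int_{A_R}\psi(P+S)\di\nu_R\le2NF.
$$
So $F\ge\Phi(R)/(2N)$, and the set $\{\psi(P+S)>8N\}$ has $\nu_R$-measure at most $F/4$. Also $\mathrm d\nu_R\le CR^{-Q}\psi^{N-1}y\di x$. Hence, for a small $c_0$ independent of $R$, the set $\{\psi^{N-1}y<c_0F\}$ has $\nu_R$-measure at most $F/4$.

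Let $E$ be the rest of $A_R$, so that $\nu_R(E)\ge F/2$. On $E$ we have $y\ge c_0\Phi_0/(2N)$ and $1+S\le9N/\psi$. By \eqref{point},
$$
8N\ge\psi P\ge c\,\vartheta(2R)\psi^{1+2\omega}y^\eta=c\,\vartheta(2R)(\psi^{N-1}y)^\eta\ge c\,\vartheta(2R)F^\eta\qquad\text{on }E.
$$
It follows that
$$
\vartheta(2R)\Phi(R)^\eta\le C,\qquad\Phi(2R)-\Phi(R)\ge\int_E\psi P\di\nu_R\ge c\,\vartheta(2R)\Phi(R)^{1+\eta}.
$$
Since $1-(1+s)^{-\eta}\ge cs$ for bounded $s\ge0$, these two inequalities imply
$$
\Phi(R)^{-\eta}-\Phi(2R)^{-\eta}\ge c\,\vartheta(2R).
$$
Summing over $R=2^kR_0$ contradicts the assumption on $\vartheta$.
\end{proof}

The threshold $\mu=M(0)$ needs a different argument. As in \cite{FS2,BMPR}, we test with a large power of the solution.

\begin{proposition}\label{prop_power}
If $0<\alpha<\omega$, $\beta<\omega$ and $\mu=1+\alpha$, then every solution of \eqref{red} is constant.
\end{proposition}

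\begin{proof}
Let $k\ge1$, and put $E=R(h+kt/v)$ on $A_R$. Let $a=\alpha$ where $0<t\le1$, and $a=\max\{\alpha,\beta\}$ where $t>1$. Then $Rh\ge cv^\omega(Rt)^{-a}$, so
$$
E^{1+a}\ge Rh\,(kRt/v)^a\ge c\,k^av^{\omega-a}.
$$
Hence $E\ge c(kv)^\eta$ where $t>0$, with $c,\eta>0$ independent of $k$ and $R$. Since also $t\le Ev$, we get $v^k\vp(t)\le C_kE^{N-1}$ for some $N=N(k)>1$. Define
$$
H(R)=\int_{B_R}v^k(h+kt/v)\di\nu.
$$
Inequality \eqref{test} with $\lambda(s)=s^k$ yields
$$
H(R)\le\frac1R\int_{A_R}\psi^{N-1}v^k(N-\psi E)\di\nu\le\frac{C_k}R\int_{A_R\cap\{t>0\}}(\psi E)^{N-1}(N-\psi E)_+\di x\le C_kR^{Q-1}.
$$
The same inequality with $N=1$ yields
$$
H(R)\le\frac1R\int_{A_R}v^k\di\nu\le Ck^{-\eta}H(2R),
$$
with $C$ independent of $k$. Choose $k$ with $Ck^{-\eta}\le2^{-Q}$. Then $H(R)\le2^{-jQ}H(2^jR)\to0$ as $j\to\infty$. Thus $\nu=0$ and $v$ is constant.
\end{proof}

\subsection*{Sharpness of conditions (C1), (C2) and (C3)}

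In this subsection $\omega$ is any real number, $\vp$ is regular and $l=\bp g\asymp\vp g$. To disprove (L) it is enough to find $R_0\ge1$ and a positive, locally Lipschitz function $w$ on $\{r\ge R_0\}$ such that
\begin{equation}\label{ext}
\Dp w\ge c\,r^{-\mu}w^\omega l(|\gr w|)\quad\text{on }\{r>R_0\},\qquad\sup w>\max_{r=R_0}w.
\end{equation}
Indeed, take $\gamma$ strictly between the last two numbers. Choose a continuous $f$ with $f=0$ on $(-\infty,\gamma]$, with $0<f(t)\le t^\omega$ for $t>\gamma$, and with $f(t)=t^\omega$ for large $t$. By the pasting lemma, $u=\max\{w,\gamma\}$, extended by $\gamma$ to $B_{R_0}$, solves \eqref{main} with $b=c(1+r)^{-\mu}$. It is not constant, and either $u^*=\infty$ or $f(u^*)>0$.

We shall use the following identity, valid where $w$ is smooth and $t=|\gr w|>0$. With $e=\gr w/t$,
\begin{equation}\label{nondiv}
\Dp w=\frac{\vp(t)}t\,\mathrm{tr}\big(\gr^2w|_{e^\perp}\big)+\vp'(t)\,\gr^2w(e,e).
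\end{equation}

\noindent\emph{Counterexample when \emph{(C1)} fails.} For large $\sigma$, let $W\asymp r^\sigma$ be the function of Lemma \ref{lem_convex}. We may compute outside its singular set $\Sigma$. This is because $\Sigma$ is a submanifold of codimension at least two, so it can be cut off by functions whose gradients tend to zero in $L^1_\loc$, while $\cA(\gr w)$ is locally bounded. We take $R_0$ so large that $t\ge1$ below.

If $\omega<\beta$, let $w=W$. By \eqref{nondiv}, $\Dp w\ge c\vp(t)/r$. On the other hand,
$$
r^{-\mu}w^\omega g(t)\asymp r^{\beta-\mu-\sigma(\beta-\omega)},
$$
so \eqref{ext} holds for large $\sigma$. If $\omega=\beta$, let $w=e^W$. Then
$$
\Dp w\ge c\,\frac{\vp(t)}r+c\,t\vp'(t)\,r^{\sigma-1},\qquad r^{-\mu}w^\omega g(t)\asymp r^{-\mu-\omega(\sigma-1)}.
$$
For large $\sigma$, the first term gives \eqref{ext} when $\omega>0$. The second gives it when $\omega>-1$ and $q>1$. These are all the cases in which (C1) fails.

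\medskip
\noindent\emph{Counterexample when \emph{(C2)} or \emph{(C3)} fails.} Suppose that
\begin{equation}\label{choose}
\mu\ge M(\sigma)\qquad\text{for some }\sigma\in(\sigma_0,1],\ \sigma\ne0.
\end{equation}
Let $w$ be given by Lemma \ref{lem_slow}. Since $l(t)=t^{p-1-\alpha}$ is non-decreasing on $[0,1]$,
$$
r^{-\mu}w^\omega l(|\gr w|)\le Cr^{M(\sigma)-\mu}\,r^{(\sigma-1)(p-1)-1},
$$
and \eqref{ext} follows. If (C2) fails, \eqref{choose} holds with $\sigma=1$. If $\mu>\mu_0$, it holds by continuity of $M$. If $p<Q$, $\alpha=0$ and $\mu=\mu_0=1$, it holds for every $\sigma\in(\sigma_0,0)$.

There remains the case $p=Q$, $\omega<-1$, $\mu=1+\alpha$, in which we assume $\GG=\R^Q$. For large $|x|$, define a positive radial function $w$ by $|x|^{Q-1}\vp(w')=(\log|x|)^\eps$. Then
$$
\Dp w=\frac{\eps\,\vp(w')}{|x|\log|x|},\qquad|x|^{-\mu}w^\omega g(w')\le\frac C{|x|}(\log|x|)^{\omega+\eps|\alpha|/(Q-1)}.
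$$
So \eqref{ext} holds for small $\eps>0$.

\subsection*{Proof of Theorem \ref{teo_main}}

Necessity has just been proved. For sufficiency, let $u$ be a non-constant solution with $u^*=\infty$ or $f(u^*)>0$. There is $\gamma\in(u_*,u^*)$ such that $f(u)\ge c(1+u-\gamma)^\omega$ on $\{u>\gamma\}$. Multiply a test function by $\min\{1,(u-\gamma)_+/\eps\}$, discard the term containing the derivative of this factor, which has a favourable sign, and let $\eps\to0$. This shows that $v=1+(u-\gamma)_+$ is a non-constant solution of \eqref{red}. This reduction is valid for every real $\omega$.

If $p\ge Q$ or $\mu<M(0)$, Proposition \ref{prop_flux} gives a contradiction. Otherwise $p<Q$ and $\mu=1+\alpha$. Then (C3) forces $\alpha>0$, (C2) gives $\omega>\alpha$, and (C1) gives $\omega>\beta$. Now Proposition \ref{prop_power} gives a contradiction.\qed

\section{Proof of Theorem \ref{teo_neg}}

When $\omega<0$ we need an upper bound for $v$. Let $d$ be the Carnot--Carath\'eodory distance from the origin, so that $d\asymp r$. For a solution $v$ of \eqref{red}, set $m(R)=\max_{d\le R}v$.

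\begin{proposition}\label{prop_growth}
Let $\vp$ be regular and $\alpha<\omega<0$, and assume \emph{(C1)} and \emph{(C2)}. Put
$$
\theta=1-\frac\omega\alpha\in(0,1),\qquad s=\frac{\mu-1-\alpha}{\omega-\alpha},\qquad\kappa=\frac{1+\omega-\mu}{|\omega|}>0.
$$
Then every solution of \eqref{red} satisfies, for large $R$,
\begin{equation}\label{growth}
m(2R)^\theta\le(1+CR^{-\kappa})\,m(R)^\theta+CR^{s\theta}.
\end{equation}
In particular, $v$ is bounded if $s<0$, and $v\le C(1+r)^s$ if $s>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: touching from above.} Suppose that a smooth function $V$ touches $v$ from above at $x$, and that $\tau=|\gr V(x)|>0$. We claim that
\begin{equation}\label{visc}
\Dp V(x)\ge K(1+r(x))^{-\mu}v(x)^\omega g(\tau)\vp(\tau).
\end{equation}
Suppose not. Adding $|\cdot-x|^4$ to $V$, we may assume that the contact is strict. For small $\eps$, the function $\zeta=(v-V+\eps)_+\le\eps$, considered near $x$, is supported in a small neighbourhood of $x$. Testing with it gives
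$$
\int_{\{\zeta>0\}}\Big[\big\langle\cA(\gr v)-\cA(\gr V),\gr v-\gr V\big\rangle+\zeta\big(h\vp(t)-\Dp V\big)\Big]\le0.
$$
By continuity there is $\eta>0$, independent of $\eps$, such that the second term is positive where $|\gr v-\gr V|\le\eta$. The first term is non-negative there. Elsewhere the first term is at least some $c_\eta>0$, because $\cA$ is strictly monotone and the gradients are bounded, while the second is at least $-C\eps$. This is a contradiction for small $\eps$.

\smallskip
\emph{Step 2: a regularized distance.} Let
$$
\rho(x)=\min_{z\in\GG}\{d(z)+\Pi(z,x)\},\qquad\Pi(z,x)=L|zx^{-1}|^2.
$$
The function $\rho$ is continuous and $0\le\rho\le d$. Fix $L$ so large that, when $d(x)\le4$, each minimizer $z$ satisfies $d(zx^{-1})\le1/2$. Then $\rho\ge d-1/2$ on $\{d\le4\}$.

If $1\le d(x)\le4$, then $z\ne0$. Moving $z$ towards the origin along a geodesic shows that the horizontal gradient of $\Pi(\cdot,x)$ at $z$ has norm at least one. Its norm is at most one because $d$ is $1$-Lipschitz. Since $\Pi(zy,xy)=\Pi(z,x)$, the horizontal gradients of $\Pi$ in its two variables have opposite components. Hence $\rho$ is touched from above at $x$ by the smooth function $\tilde\rho=d(z)+\Pi(z,\cdot)$, and
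$$
|\gr\tilde\rho(x)|=1,\qquad|\gr^2\tilde\rho(x)|\le C.
$$

\emph{Step 3: barriers.} The function $g$ is increasing, and $\Gamma(t)=t^\omega g(t)$ is non-decreasing. Fix $j\ge4$ such that $1/j$ is smaller than $|\omega|$ and $\omega-\alpha$, smaller than $\omega-\beta$ if $\omega>\beta$, and smaller than the number $\eps_0$ of Definition \ref{def_reg} if $q=1$. Let $D$ be a large constant, chosen below, and take $R\ge2$ with $R^{1+\omega-\mu}\ge D$. For $a\ge1$, let $T=T(a)$ be the least positive number such that
\begin{equation}\label{defT}
R^{1-\mu}a^\omega g(T)\ge D,\qquad R^{1+\omega-\mu}\,\Gamma(T)\ge D.
\end{equation}
It depends continuously on $a$. On the open set $U=\{d<4R,\ \rho\circ\delta_{1/R}<3\}$ define
$$
\xi=\big(1-\tfrac13\rho\circ\delta_{1/R}\big)^{-1}\ge1,\qquad V_a=a+RT(a)\,\xi^{j-1}.
$$
Since $U\subset\{d<7R/2\}$, the function $V_a$ tends to infinity at $\partial U$.

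We claim that $v<V_a$ on $U$ for all $a>m(R)$. This is clear for large $a$. If the claim fails, then for some $a>m(R)$ the function $V_a$ touches $v$ from above at a point $x\in U$, and necessarily $d(x)>R$. Replace $\rho$ by the function $\tilde\rho$ associated with $\delta_{1/R}x$. We obtain a smooth touching function with $\tau=\frac{j-1}3T\xi^j\ge T\xi^j$. By \eqref{nondiv} and \eqref{visc}, at $x$ we have
\begin{equation}\label{contact}
R^{1-\mu}V_a^\omega g(\tau)\le C\Big(1+\xi\,\frac{\tau\vp'(\tau)}{\vp(\tau)}\Big)\le C\xi,
\end{equation}
with constants independent of $D$, $R$ and $a$.

Suppose first that $RT\xi^{j-1}\le a$. Then $V_a\le2a$ and $g(\tau)\ge\xi g(T)$, so the left-hand side of \eqref{contact} is at least $2^\omega D\xi$. Otherwise $V_a\le2R\tau/\xi$, and the left-hand side is at least
$$
2^\omega D\,\xi^{|\omega|}\,\Gamma(\tau)/\Gamma(T).
$$
This is again at least $2^\omega D\xi$ if $\omega>\beta$ or $\omega\le-1$. In the remaining case of (C1) we have $q=1$, and then
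$$
1+\xi\,\frac{\tau\vp'(\tau)}{\vp(\tau)}\le1+C\Big(\frac{\min\{\tau,1\}}T\Big)^{1/j}\le C\,\frac{\Gamma(\tau)}{\Gamma(T)}.
$$
In all cases \eqref{contact} is impossible for large $D$. This proves the claim.

\smallskip
\emph{Step 4: conclusion.} On $\{d\le2R\}\subset U$ we have $\xi\le3$. Letting $a\downarrow m=m(R)$, we get $m(2R)\le m+CRT(m)$. The inverse of $g$ satisfies $g^{-1}(y)\le y^{1/|\alpha|}+y^{1/|\omega|}$. Hence \eqref{defT} gives
$$
m(2R)\le m+C\big(R^{s\theta}m^{1-\theta}+R^{-\kappa}m+R^s\big).
$$
Concavity and subadditivity of $y\mapsto y^\theta$ yield \eqref{growth}. The last assertions follow by iterating over dyadic radii, because $\prod_k(1+C2^{-k\kappa})<\infty$.
\end{proof}

For $s=0$, \eqref{growth} only bounds $v$ by a power of $\log r$. The next proposition removes the logarithm in the case that we need.

\begin{proposition}\label{prop_conf}
In the setting of Proposition \ref{prop_growth}, suppose that $p=Q$, $\mu=1+\alpha$ and $\omega\ge-1$. Then $v$ is bounded.
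\end{proposition}

\begin{proof}
Put $R_i=2^i$ and $m_i=m(R_i)$. By \eqref{growth},
\begin{equation}\label{mild}
m_{i+1}\le Cm_i,\qquad m_i\le Ci^{1/\theta}.
\end{equation}
Suppose that $m_i\to\infty$. Fix a large $k$ with $J=m_k-m_{k-1}>0$, and write $R=R_k$. We shall prove, with $C$ independent of $k$, that
\begin{equation}\label{tail}
S_k:=\sum_{i\ge k}m_i^\omega\le CJ^\alpha.
\end{equation}

Choose $x_0$ with $d(x_0)\le R$ and $v(x_0)=m_k$. The compact set $E=\{y^{-1}x_0:d(y)\le R/4\}$ lies in $\{d<2R\}$ and has measure $cR^Q$. By compactness, there is a maximum $\tilde v$ of finitely many translates $x\mapsto v(yx)$, with $d(y)\le R/4$, such that $\tilde v>m_{k-1}+J/2$ on $E$. Also $\tilde v\le m_{k-1}$ on $\{d\le R/4\}$.

For $a\le m_k$ let $v_a=\max\{\tilde v,a\}$, and put $D_i=\{R_i\le d<R_{i+1}\}$. Left invariance, \eqref{mild} and the pasting lemma give
\begin{equation}\label{va}
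\Dp v_a\ge c\sum_{i\ge k}R_i^{-1-\alpha}m_i^\omega\,\mathbf 1_{D_i}\,(\vp g)(|\gr v_a|)\qquad\text{on }\GG.
\end{equation}
In particular $\Dp v_a$ is a non-negative measure. Let $\Phi_i$ be its mass on $\{d<R_i\}$.

Let $z=\min\{(\tilde v-m_{k-1})_+,J\}$. The $L^1$ Poincar\'e inequality on metric balls \cite{Je} gives $\int_{d<2R}|\gr z|\ge cJR^{Q-1}$. Discard the set where $|\gr z|$ is below a small multiple of $J/R$. Since $J\le R$ by \eqref{mild}, we obtain
$$
\int_{d<2R}\vp(|\gr z|)|\gr z|\ge cJ^Q.
$$
Now test $\Dp\tilde v\ge0$ with $\zeta z$, where $\zeta$ is a cut-off equal to one on $\{d\le2R\}$ and supported in $\{d\le3R\}$. We find
$$
cJ^Q\le-\int z\langle\cA(\gr\tilde v),\gr\zeta\rangle=-\int_{m_{k-1}}^{m_k}\int\langle\cA(\gr v_a),\gr\zeta\rangle\di x\di a.
$$
So we can fix $a$ such that $\Phi_{k+2}\ge cJ^{Q-1}$. From now on $t=|\gr v_a|$ and $i\ge k+2$. We have
\begin{equation}\label{cacc}
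\Phi_i\le\frac1{R_i}\int_{D_i}\vp(t)\le Cm_i^{Q-1}.
\end{equation}
The first inequality comes from a linear cut-off in $d$. For the second, test with $\zeta^Nv_a$, where $N=\max\{p,q\}$ and $\zeta$ is now a linear cut-off between the radii $R_{i+1}$ and $R_{i+2}$. This gives
$$
\int\zeta^N\vp(t)t\le\frac{C_1m_i}{R_i}\int\zeta^{N-1}\vp(t).
$$
Thus at least half of the last integral comes from $\{\zeta t\le2C_1m_i/R_i\}$. On that set, $\zeta^{N-1}\vp(t)\le C\bp(\zeta t)\le C(m_i/R_i)^{Q-1}$. This proves \eqref{cacc}.

Let $t_i=c_0\Phi_i^{1/(Q-1)}/R_i$ with $c_0$ small. Then $t_i\le1$, and the set $\{t\le t_i\}$ contributes at most $\Phi_i/2$ to the middle term of \eqref{cacc}. Since $g$ is increasing, \eqref{va} yields
$$
\Phi_{i+1}-\Phi_i\ge cR_i^{-\alpha}m_i^\omega g(t_i)\Phi_i\ge c\,m_i^\omega\Phi_i^{1+\eta},\qquad\eta=\frac{|\alpha|}{Q-1}.
$$
The numbers $\xi_i=m_i^\omega\Phi_i^\eta$ therefore satisfy $\xi_{i+1}\ge c\,\xi_i^{1+\eta}$. By \eqref{mild} and \eqref{cacc} they grow at most polynomially in $i$, which forces $c\,\xi_i^\eta\le2$ for every $i$. Consequently $\Phi_i^{-\eta}-\Phi_{i+1}^{-\eta}\ge c\,m_i^\omega$. Summing over $i\ge k+2$, and using \eqref{mild} for the two missing terms, we get \eqref{tail}.

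In particular $S_k$ is finite. Since $0<|\omega|\le1$, \eqref{tail} gives, for all large $k$,
$$
1-\frac{m_{k-1}}{m_k}\le\Big(\frac{m_k-m_{k-1}}{m_k}\Big)^{|\omega|}\le C(S_k-S_{k+1})\,S_k^{-\omega/\alpha}.
$$
The right-hand side is summable because $0<\omega/\alpha<1$. Hence $m_k$ is bounded, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{teo_neg}}

Part (ii) was proved in Section 2. For (i), suppose that (L) fails. Then \eqref{red} has a non-constant solution $v$. Note that $\beta<0$, and that \eqref{red} remains true if $\alpha$ is decreased.

Suppose that $p>Q$. As a function of $\alpha$, the number $\mu_0$ is affine and increasing, and equals $1+\omega$ at $\alpha=\omega$. By (C2) and (C3) we may decrease $\alpha$ until $\mu=\mu_0$, and then $\alpha<\omega$. Proposition \ref{prop_growth} applies with $s=\sigma_0>0$, so $v^\omega\ge c(1+r)^{\omega\sigma_0}$. Thus $v$ solves \eqref{red} with $\omega$ replaced by $0$ and $\mu$ replaced by
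$$
\mu-\omega\sigma_0=1+\alpha\frac{Q-1}{p-1}<1.
$$
This contradicts Proposition \ref{prop_flux}.

Suppose that $p\le Q$, so that $\mu\le1+\alpha$. If $\mu<1+\alpha$, apply Proposition \ref{prop_growth} with $\alpha$ replaced by a number in $(\mu-1,\min\{\alpha,\omega\})$. Then $s<0$ and $v$ is bounded. If $\mu=1+\alpha$, then $\alpha<\omega<0$ by (C2), and (C3) forces $p=Q$ and $\omega\ge-1$. So $v$ is bounded by Proposition \ref{prop_conf}. In both cases $v$ solves \eqref{red} with $\omega$ replaced by $0$ and with the original $\alpha,\beta,\mu$. Since $\mu<1$, and $\mu_0$ does not depend on $\omega$, this again contradicts Proposition \ref{prop_flux}.\qed

\begin{remark}\label{rem_stairs}
Regularity cannot be dropped from Theorem \ref{teo_neg}. Let $\GG=\R^Q$, $\omega<0$ and $-1<\beta<0$, the other parameters being arbitrary. For integers $k\ge1$ put $T_k=4^k+2$ and $\eps_k=T_k^{(\beta-1)/2}$. Define $w$ on $[1,\infty)$ by $w(1)=1$ and
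$$
w'(s)=T_k+s-k\ \text{ on }[k,k+\eps_k),\qquad w'(s)=4k+s-k\ \text{ on }[k+\eps_k,k+1).
$$
Then $w(k+1)\ge T_k^{(1+\beta)/2}$ and $\int_k^{k+1}(w')^{-\beta}\le Ck$. Therefore
$$
\Psi(s)=\exp\int_1^s\tau^{-\mu}w^\omega(w')^{-\beta}\di\tau
$$
is bounded. The ranges of $w'$ on the above intervals have pairwise disjoint closures. Hence there is a continuous $\vp\asymp\min\{t^{p-1},1\}$ with $\vp(w')=\Psi$. The function $w(|x|)$ satisfies \eqref{ext} with $l=\vp g$, so (L) fails.
\end{remark}

\section{Appendix}

We construct the two families of functions used in the counterexamples. The first starts from a homogeneous norm whose unit ball is a small Euclidean ball, as in Hebisch and Sikora \cite{HS}.

\begin{lemma}\label{lem_convex}
For every large $\sigma$ there is a locally Lipschitz function $W\asymp r^\sigma$ on $\GG\setminus\{0\}$ with the following properties. It is smooth outside a relatively closed, possibly empty submanifold $\Sigma$ of codimension $n_1$, and outside $\Sigma$
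$$
|\gr W|\asymp r^{\sigma-1},\qquad\gr^2W\ge c\,r^{\sigma-2}\,\mathrm{Id}.
$$
\end{lemma}

\begin{proof}
At the origin $\gr^2|x|^2=2\,\mathrm{Id}$. So $\gr^2|x|^2$ is positive definite on a small Euclidean sphere $S=\{|x|=a\}$. Let $\varrho$ be homogeneous of degree one and equal to $1$ on $S$. It is smooth away from the origin, since the orbits of the dilations cross $S$ transversally. Near $S$, the function $\varrho-1$ is a smooth positive multiple of $|x|^2-a^2$. Hence $\gr^2\varrho(e,e)>0$ on $S$ for every horizontal unit vector $e$ with $\langle e,\gr\varrho\rangle=0$. By compactness, $\gr^2\varrho+(\sigma-1)\gr\varrho\otimes\gr\varrho$ is positive definite on $S$ for large $\sigma$. Thus $W_0=\varrho^\sigma$ satisfies $\gr^2W_0\ge cr^{\sigma-2}\,\mathrm{Id}$.

In particular the matrix $(X_iX_jW_0)$ is invertible, so $\Sigma=\{\gr W_0=0\}$ is a submanifold of codimension $n_1$. Set
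$$
W=W_0+\eps r|\gr W_0|=\max_{|e|=1}\big(W_0+\eps r\langle e,\gr W_0\rangle\big),
$$
where $e$ ranges over the left-invariant horizontal unit fields. For small $\eps$, every function in this maximum has Hessian at least $cr^{\sigma-2}\,\mathrm{Id}$. At a point $x\notin\Sigma$, the one with $e(x)=\gr W_0(x)/|\gr W_0(x)|$ touches $W$ from below. This gives the Hessian bound for $W$, and also
$$
\langle\gr W,e\rangle=|\gr W_0|\big(1+\eps\langle\gr r,e\rangle\big)+\eps r\,\gr^2W_0(e,e)\ge c\,r^{\sigma-1}.
$$
The upper bounds follow from homogeneity.
\end{proof}

\begin{lemma}\label{lem_slow}
Let $\vp$ be regular, and let $\sigma\in(\sigma_0,1]$, $\sigma\ne0$. There is a locally Lipschitz function $w\asymp r^{\sigma_+}$ on $\{r\ge1\}$ such that $\sup w>\max_{r=1}w$ and
$$
|\gr w|\le r^{\sigma-1},\qquad\Dp w\ge c\,r^{(\sigma-1)(p-1)-1}\qquad\text{on }\{r>1\}.
$$
\end{lemma}

\begin{proof}
Since $|\gr w|$ will be at most one, we may replace $\vp(t)$ by $\vp(1)t^{p-1}$ for $t\ge1$. Then the fields $\cA_\tau(Y)=\tau^{1-p}\cA(\tau Y)$ satisfy, uniformly in $\tau>0$,
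\begin{equation}\label{mono}
|\cA_\tau(Y)|\le C|Y|^{p-1},\qquad\langle\cA_\tau(Y)-\cA_\tau(Y'),Y-Y'\rangle\ge c(|Y|+|Y'|)^{p-2}|Y-Y'|^2.
\end{equation}
We use two standard facts about weak solutions, in the horizontal Sobolev space $W^{1,p}$, of $\diver_0\cA_\tau(\gr z)=\eta$ with a constant $\eta\in[0,1]$; see \cite{CDG1}. First, their H\"older norms on compact subsets are bounded in terms of their $W^{1,p}$ norm, the sets and the constants in \eqref{mono}. Second, for $\eta=0$ non-negative solutions satisfy the scale-invariant Harnack inequality. In Steps 1 and 2 all constants are independent of $\tau$.

\smallskip
\emph{Step 1: the potential of a ring.} Here we follow the classical capacity argument, compare \cite{CDG2}. Let $I(s,s')=\int_s^{s'}\rho^{\sigma_0-1}\di\rho$. If $\zeta=0$ on $B_s$ and $\zeta=1$ outside $B_{s'}$, then
\begin{equation}\label{cap}
\int|\gr\zeta|^p\ge c\,I(s,s')^{1-p}.
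\end{equation}
Indeed, the fundamental solution of the sub-Laplacian gives $1\le C\int|\gr\zeta|r^{1-Q}$, and we apply H\"older's inequality. For the radial function equal to $I(s,r)/I(s,s')$ on the ring, the reverse of \eqref{cap} holds with another constant.

Let $\Lambda\ge2$, $s_1=1/(2\Lambda)$, $s_2=2\Lambda$ and $\Omega=\{s_1<r<s_2\}$. By the direct method, let $z$ solve $\diver_0\cA_\tau(\gr z)=0$ in $\Omega$, with Sobolev boundary values $0$ on the inner boundary and $1$ on the outer one. Extend $z$ by these constants; then $0\le z\le1$. The number $\Phi=\int\langle\cA_\tau(\gr z),\gr\zeta\rangle$ is the same for all $\zeta$ with the boundary values of $z$. Taking $\zeta=\min\{z/a,1\}$, we get
\begin{equation}\label{level}
\int_{\{z\le a\}}|\gr z|^p\asymp a\Phi\qquad\text{for }0<a\le1.
\end{equation}

For $1/\Lambda\le R\le\Lambda$, let $a_-$ and $a_+$ be the minimum and the maximum of $z$ on $\{r=R\}$. The ring $\{R/2<r<2R\}$ is connected, so Harnack's inequality gives $0<a_+\le Ca_-$. By the maximum principle, $z\le a_+$ in $B_R$ and $z\ge a_-$ outside $B_R$. Applying \eqref{cap} and \eqref{level} to $\min\{z/a_-,1\}$ gives $a_-\le C\Phi^{1/(p-1)}I(s_1,R)$. Next, compute $\Phi$ with the radial function of the ring $\{s_1<r<R\}$. H\"older's inequality and \eqref{level} give
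$$
\Phi\le C\big(a_+\Phi/I(s_1,R)\big)^{(p-1)/p}.
$$
Hence $a_\pm\asymp\Phi^{1/(p-1)}I(s_1,R)$. The same two estimates for $R=s_2$ and $a_\pm=1$ show that $\Phi^{1/(p-1)}I(s_1,s_2)\asymp1$. Arguing likewise with $1-z$, we conclude that
\begin{equation}\label{pot}
z\asymp\frac{I(s_1,r)}{I(s_1,s_2)},\qquad1-z\asymp\frac{I(r,s_2)}{I(s_1,s_2)}\qquad\text{on }\Omega_0=\{1/\Lambda\le r\le\Lambda\},
\end{equation}
with constants that are also independent of $\Lambda$.

Let $a_0=\min_{r=1}z$. For large $\Lambda$, \eqref{pot} provides positive numbers $A$ and $B$, independent of $\tau$, such that
$$
z-a_0\le B\ \text{ on }\Omega_0,\qquad z-a_0\le-A\ \text{ on }\{r=1/\Lambda\}.
$$
We can take $B=1$ and $A=c\Lambda^{-\sigma_0}$ if $\sigma_0\ge0$, and $B=C\Lambda^{\sigma_0}$ and $A=c$ if $\sigma_0<0$. Since $\sigma>\sigma_0$, we can fix $\Lambda$ with $B<\Lambda^\sigma A$. Then we fix $\kappa>0$ so small that $E=B+4\kappa$ satisfies $\Lambda^{-\sigma}E<A-3\kappa$. Put $\tilde z=z-a_0+2\kappa$.

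\smallskip
\emph{Step 2: a Lipschitz strict subsolution.} Let $z_\eta$ solve $\diver_0\cA_\tau(\gr z_\eta)=\eta$ in $\Omega$, with the boundary values of $\tilde z$. By \eqref{mono} and Poincar\'e's inequality, these functions are bounded in $W^{1,p}(\Omega)$ and converge there to $\tilde z$ as $\eta\to0$, uniformly in $\tau$. By the H\"older estimates the convergence is also locally uniform. Fix $\eta>0$ such that $|z_\eta-\tilde z|\le\kappa/2$ on $\Omega_0$.

We now use a sup-convolution by left translations, as in \cite{Wa}. Fix $s_0>0$ so small that, for $|y|\le s_0$ and $x\in\Omega_0$, the point $yx$ stays in a compact subset of $\Omega$ and $|z_\eta(yx)-z_\eta(x)|\le\kappa/2$. With $L=2\kappa/s_0$, define
$$
Z_\tau(x)=\max_{|y|\le s_0}\big(z_\eta(yx)-L|y|\big),\qquad x\in\Omega_0.
$$
A maximizer $y$ for $x$ has $|y|\le s_0/4$. Using $yx(x')^{-1}$ as a competitor at a nearby point $x'$, we get $Z_\tau(x')\ge Z_\tau(x)-C|x-x'|$. So $Z_\tau$ is locally Lipschitz and $|\gr Z_\tau|\le C$. Since $|Z_\tau-\tilde z|\le\kappa$,
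\begin{equation}\label{three}
Z_\tau<E\ \text{ on }\Omega_0,\qquad Z_\tau>0\ \text{ on }\{1\le r\le\Lambda\},\qquad Z_\tau<-\Lambda^{-\sigma}E\ \text{ on }\{r=1/\Lambda\}.
\end{equation}

We claim that $\diver_0\cA_\tau(\gr Z_\tau)\ge\eta$ in the interior of $\Omega_0$. The function $Z_\tau$ is the uniform limit of maxima $Z^i$ over finitely many $y$. Each $Z^i$ satisfies the inequality, by left invariance and the pasting lemma, whose proof is unchanged in $W^{1,p}_\loc$ under \eqref{mono}. Caccioppoli's inequality bounds $Z^i$ in $W^{1,p}_\loc$. For a cut-off $\zeta\ge0$, testing with $\zeta(Z^i-Z_\tau+\|Z^i-Z_\tau\|_\infty)$ gives
$$
\limsup_{i\to\infty}\int\zeta\,\langle\cA_\tau(\gr Z^i),\gr Z^i-\gr Z_\tau\rangle\le0.
$$
By weak convergence and \eqref{mono}, the gradients converge strongly in $L^p_\loc$. The claim follows.

\smallskip
\emph{Step 3: gluing.} For $\eps>0$ and integers $k\ge0$, put $\tau_k=\eps\Lambda^{k(\sigma-1)}$ and $e_k=E\sum_{0\le j<k}\Lambda^{j\sigma}$. On $\{\Lambda^{k-1}\le r\le\Lambda^{k+1}\}$ define
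$$
w_k=\eps\big(e_k+\Lambda^{k\sigma}Z_{\tau_k}\circ\delta_{\Lambda^{-k}}\big).
$$
Then $|\gr w_k|\le C\tau_k$ and $\Dp w_k\ge\eta\,\tau_k^{p-1}\Lambda^{-k}$. By \eqref{three}, on $\{r=\Lambda^k\}$ we have $w_k>\eps e_k$, while $w_{k+1}<\eps e_k$ and, if $k\ge1$, $w_{k-1}<\eps e_k$. Hence the formula
$$
w=1+\max\{w_k,w_{k+1}\}\qquad\text{on }\{\Lambda^k\le r\le\Lambda^{k+1}\}
$$
defines a locally Lipschitz function, equal to $1+w_k$ near $\{r=\Lambda^k\}$. For small $\eps$ it satisfies the gradient bound. The pasting lemma gives the differential inequality. Finally, $\eps e_k<w-1<\eps e_{k+2}$ on the $k$-th ring, so $w\asymp r^{\sigma_+}$, and $\max_{r=1}w<1+\eps e_1<\sup w$.
\end{proof}

\end{document}
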